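\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\begin{document}

\title{The weak scale from graviton exchange with a decoupled hidden sector in a classically scale invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a classically scale invariant theory the Planck scale can be generated in a hidden sector, and the weak scale is stable if that sector almost decouples. Gravity, however, cannot be decoupled. Quantizing it as an effective field theory, we show to all orders that a hidden sector of mass $M$ shifts the squared Higgs mass only at order $M^6/M_{Pl}^4$, and we compute the leading logarithmic coefficient. We give a model in which this effect alone breaks the electroweak symmetry, with no ghost below the Planck scale. The weak/Planck ratio is cubic in one Yukawa coupling, $y\approx 10^{-5}$, and the dilaton mass is tied to the Higgs mass.
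\end{abstract}
\maketitle

\section{Introduction}

Classical scale invariance forbids a Higgs mass term~\cite{Bardeen}, and leaves all masses to be generated by dimensional transmutation~\cite{CW,GW}. It also forbids the Einstein-Hilbert term, so the Planck mass may be attributed to the vacuum expectation value (VEV) of a scalar $S$, with $M_{Pl}^2=\xi\langle S\rangle^2$~\cite{Zee}. Foot, Kobakhidze, McDonald and Volkas~\cite{FKMV} observed that the weak/Planck hierarchy is then set by the portal coupling $\lambda_X\phi^\dagger\phi S^2$ to the Higgs doublet $\phi$. A tiny $\lambda_X$ is radiatively stable in flat spacetime, since the hidden sector decouples as $\lambda_X\to0$. The idea has been extended to several scales and to a vanishing cosmological constant~\cite{FKV1,FKV2}. Gravitons couple to both sectors, though. That their loops are harmless was an assumption in Ref.~\cite{FKMV}, and it remained one in Ref.~\cite{Poincare}.

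There are two lines of work on this question. One is quadratic gravity~\cite{agravity,Kannike,deBoer,Garces}, where gravitational loops are renormalizable and can themselves induce the Higgs mass through the coupling $\phi^\dagger\phi R$. The observed weak scale then needs a Weyl-squared term with a coefficient of about $5\times10^{14}$~\cite{deBoer}, which brings a spin-two ghost near $5\times10^{10}$ GeV. The other treats two-derivative gravity as an effective field theory~\cite{Donoghue}. In the absence of heavy particles, dimensionally regularized graviton loops then give no large Higgs mass~\cite{SZ,DS}. For a gravitationally coupled particle of mass $M$, de Gouv\^ea, Hern\'andez and Tait~\cite{dGHT} (see also Ref.~\cite{FPS}) estimated a three-loop correction of order $y_t^2M^6/[(16\pi^2)^3M_{Pl}^4]$. Two-loop vacuum energies with a fixed Planck mass have been studied in Ref.~\cite{GM}, but we know of no calculation of the Higgs mass correction, or of its sign.

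We follow the second line, with a dynamical Planck mass. Our starting point is
\begin{equation}
\frac{\cal L}{\sqrt{-g}}=\frac12\left(\xi S^2+2\xi_\phi\phi^\dagger\phi\right)R-\frac12(\partial S)^2-\frac{\lambda_S}{8}S^4+\frac{\lambda_X}{2}\phi^\dagger\phi S^2+{\cal L}_{SM}+{\cal L}_{hid}(\Psi;yS).
\label{L}
\end{equation}
Here ${\cal L}_{SM}$ is the standard model without its mass term. The hidden fields $\Psi$ are standard model singlets with no VEV, and ${\cal L}_{hid}$ is any perturbative, renormalizable Lagrangian whose mass parameters are multiples of $M=yS$. We take $\xi>0$ and $M_{Pl}=2.4\times10^{18}$ GeV. It is convenient to write $\zeta=1+6\xi$, $\zeta_\phi=1+6\xi_\phi$ and so on, so that conformal coupling is $\zeta_\phi=0$.

We show that $\lambda_X=O(y^6)$ is preserved by all loops, including those of the graviton and of $S$, and that the exponent cannot be raised. The calculation which establishes the latter point also shows that no portal has to be put in by hand. In our simplest model, graviton exchange gives a conformally coupled Higgs doublet a negative squared mass, and at leading logarithmic order
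\begin{equation}
M_H=\sqrt{\frac5{18}}\;\frac{M^3}{16\pi^2M_{Pl}^2}\,\ln\frac{M_{Pl}^2}{M^2}.
\label{headline}
\end{equation}
The measured Higgs mass corresponds to $M\approx2\times10^{13}$ GeV. For $\xi=1$ this makes $y$ about three times the electron Yukawa coupling. These are results in perturbation theory. We still have to assume that the ultraviolet completion of gravity does not itself couple the two sectors more strongly.

The paper is arranged as follows. In Sec.~\ref{allorders} we establish the stability of the decoupling limit, and in Sec.~\ref{twoloop} we compute the leading gravitational terms in the scalar potential. Section~\ref{model} applies them to a minimal model. The pseudo-Goldstone boson (PGB) of scale invariance is discussed in Sec.~\ref{pgb} and the vacuum energy in Sec.~\ref{cc}. Section~\ref{conc} concludes.

\section{The decoupling limit with graviton loops}
\label{allorders}

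We use dimensional regularization, $d=4-2\epsilon$, and $\overline{MS}$ subtraction. As in Ref.~\cite{FKMV}, the subtraction scale $\mu$ is a constant in the frame of Eq.~(\ref{L}).\footnote{This is part of the definition of the theory. The choice $\mu\propto S$ would give a different theory, with exact scale invariance and a massless dilaton~\cite{SZ}.} We rely on two standard facts. Counterterms are local and polynomial in masses~\cite{Collins}, and generally covariant theories can be renormalized order by order once higher-dimensional operators are admitted~\cite{GomisW}.

For constant fields, with $\phi=0$ and effective potential $V(S)$, the field equations at small curvature are $\xi S^2R=4V$ and $V'=\xi SR$. A flat vacuum therefore requires~\cite{FKV2,agravity}
\begin{equation}
V=V'=0 .
\label{vac}
\end{equation}
We assume this here, and solve it explicitly in Sec.~\ref{model}.

Put $S=fe^\tau$ with $f=\langle S\rangle$, and expand in $1/f$ at fixed $M=yf$. We call the metric, $\tau$ and the diffeomorphism ghosts \emph{gravitational} fields. The action, counterterms included, has the form
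\begin{equation}
I=f^2I_{grav}+\sum_{n\ge0}f^{-2n}I_n,\qquad
I_{grav}=\frac12\int\!\sqrt{-g}\,e^{2\tau}\left[\xi R-(\partial\tau)^2\right]+\dots,
\label{I}
\end{equation}
where the dots are gauge-fixing and ghost terms. Each $I_n$ is local, polynomial in $M$ and independent of $f$. We say that its vertices have order $n$. The standard model, the hidden sector and their curvature couplings all have order zero. So does the $S^4$ term for $\lambda_S=O(y^4)$, as Eq.~(\ref{vac}) demands.

Call a vertex or a graph \emph{mixed} if it involves a standard model field, together with either a hidden field or a power of $M$. A portal coupling $\lambda_X\propto y^{2k}$ is the mixed vertex $f^{2-2k}M^{2k}e^{2\tau}\phi^\dagger\phi$, of order $k-1$. We define the decoupling limit in the presence of gravity by the condition
\begin{equation}
\mbox{every mixed vertex has order } n\ge2 .
\label{cond}
\end{equation}
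In particular $\lambda_X=O(y^6)$. We now show that renormalization preserves this condition.

Take a connected graph which cannot be disconnected by cutting one gravitational line. Let it have $P$ gravitational propagators, $N_g$ vertices from $I_{grav}$, and other vertices of orders $n_v$. Each such propagator gives $f^{-2}$ and each vertex of $I_{grav}$ gives $f^2$. The graph is thus proportional to $f^{-2n}$, with $n=P-N_g+\sum n_v$.

If the gravitational lines are erased, what is left is the $N_g$ isolated vertices and some number $B$ of other connected pieces, which we call blobs. Now restore those lines and shrink each blob to a point. The reduced graph has $L_g=P-N_g-B+1$ loops, so
\begin{equation}
n=L_g+B-1+\sum_v n_v .
\label{count}
\end{equation}
Every loop graph has $n\ge0$, which preserves the form of Eq.~(\ref{I}).

Suppose that the graph is mixed. If it contains a mixed vertex, then $B\ge1$ and $\sum n_v\ge2$, so $n\ge2$. If it does not, a blob with a standard model line can contain no hidden line, since the two kinds of line would have to meet at a vertex. Nor can it contain a factor of $M$, since each of its vertices has a standard model leg. Hence $B\ge2$. The reduced graph then has at least two points and no line whose removal disconnects it, so $L_g\ge1$. Again $n\ge2$.

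A mixed counterterm can only come from a mixed one-particle-irreducible graph, and it has the order of that graph. By induction on the number of loops, Eq.~(\ref{cond}) holds to all orders.

The same counting governs the finite terms. Let $m^2\phi^\dagger\phi$ be the Higgs mass term in the theory below the scale $M$. It is obtained by matching graphs that are irreducible with respect to light lines, with light masses treated as insertions. Graphs which are not mixed have no scale and vanish. Dimensional analysis then gives
\begin{equation}
m^2=\frac{M^6}{f^4}\sum_{j\ge0}y^{2j}P_j(\ell),\qquad \ell\equiv\ln\frac{\mu^2}{M^2},
\label{allm}
\end{equation}
where the $P_j$ are polynomials in $\ell$ at each order in the matter couplings.

Thus there is no term of order $M_{Pl}^2$, $M^2$ or $M^4/M_{Pl}^2$, at any number of loops and for any $\xi_\phi$. The last of these might have been expected from the exchange of a single graviton. That graph is a tadpole, and the tadpoles sum to zero by Eq.~(\ref{vac}). The same equation makes $m^2$ invariant under redefinitions of the metric or of $S$ by terms of order $\phi^\dagger\phi$.

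Equation~(\ref{count}) also identifies the leading contribution. Apart from insertions of an order-two mixed vertex, it has $B=2$ and $L_g=1$. It is a ring, in which one standard model blob and one hidden blob are joined by two gravitational lines.

\section{Two-loop analysis of the scalar potential}
\label{twoloop}

We evaluate the ring at lowest order in the standard model couplings and the hidden self-couplings. The hidden sector consists of real scalars $\chi$ and Majorana fermions $\psi$, with mass and curvature terms
\begin{equation}
{\cal L}_{hid}\supset-\frac12M^2\chi^2+\frac12\xi_\chi\chi^2R-\frac12M\bar\psi\psi,\qquad M=yS.
\label{Lhid}
\end{equation}
Each field may have its own $y$. We work in Euclidean space, with constant $S$ and $\phi^\dagger\phi=h^2/2$, and define
\begin{equation}
F=\xi S^2+\xi_\phi h^2,\qquad Q=\xi\zeta S^2+\xi_\phi\zeta_\phi h^2 .
\label{FQ}
\end{equation}
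Using the propagators in this background automatically includes the tree-level Higgs blob. We therefore need the vacuum graph in which a hidden loop emits and reabsorbs one massless line. Its value at $h=0$ is the two-loop potential for $S$, and its $h^2$ term is the ring. The Higgs quartic affects this graph only at order $h^4$.

To diagonalize the kinetic terms, write $g_{\mu\nu}=e^{-2\omega}\hat g_{\mu\nu}$ with $\omega=u_a\delta\varphi^a$, where $\varphi^a=(S,h)$ and $u_a=\partial_aF/2F$. The quadratic action becomes the Einstein action for $\hat g$, with squared Planck mass $F$, plus two scalars with kinetic matrix $G_{ab}=\delta_{ab}+6Fu_au_b$. Since $1+6Fu^2=Q/F$,
\begin{equation}
(G^{-1})_{ab}=\delta_{ab}-\frac{6F^2}{Q}u_au_b .
\end{equation}

The hidden fields couple to $\hat g$ through their stress tensor $T_{\mu\nu}$. They couple to the scalars through $-\omega\Theta+J\,\delta S/S$, where $\Theta$ is the trace of the stress tensor and $J$ comes from varying the mass. Only the mass terms and the departure of $\xi_\chi$ from $-1/6$ break Weyl invariance. Using $R=6\partial^2\omega$ at first order, and dropping terms which vanish by the free field equations,
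\begin{equation}
\chi:\quad J=M^2\chi^2,\quad \Theta=\left(M^2+\tfrac12\zeta_\chi\partial^2\right)\chi^2;\qquad\quad
\psi:\quad J=\Theta=\tfrac12M\bar\psi\psi .
\label{sources}
\end{equation}

The exchange of one massless line of momentum $k$ adds $-K/2k^2$ to the action. The graviton contributes $(T_{\mu\nu}T_{\mu\nu}-\frac12\Theta^2)/F$ to $K$. The scalars, with source $j_a=-u_a\Theta+\delta_{aS}J/S$, contribute
\begin{equation}
j\,G^{-1}j=\frac{\Theta^2}{6}\left(\frac1F-\frac1Q\right)-\frac{2\xi\,\Theta J}{Q}+J^2\left(\frac1{S^2}-\frac{6\xi^2}{Q}\right).
\end{equation}
The sum is
\begin{equation}
K=\frac{T_{\mu\nu}T_{\mu\nu}-\frac13\Theta^2}{F}+\frac{J^2}{S^2}-\frac{\zeta^2{\cal O}^2}{6Q},\qquad {\cal O}\equiv\frac{\Theta+6\xi J}{\zeta}.
\label{K}
\end{equation}
For a fermion ${\cal O}=J$. For a scalar ${\cal O}=(M^2+\frac12z\,\partial^2)\chi^2$ with $z\equiv\zeta_\chi/\zeta$, and $J$ is the same operator at $z=0$. We have used four-dimensional coefficients. As shown below, this suffices for the leading logarithm.

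Graphs in which both ends of the massless line meet one vertex have no scale and vanish. This also removes any dependence on the curvature-squared couplings. What remains is
\begin{equation}
V_2^{bare}=-\frac12\int_p\int_q\frac{N}{k^2D_pD_q},\qquad k=p+q,\quad D_p=p^2+M^2,\quad\int_p\equiv\mu^{2\epsilon}\!\int\!\frac{d^dp}{(2\pi)^d}.
\label{sunset}
\end{equation}
A term in $N$ proportional to $D_p$ or $D_q$ leaves a scaleless integral over $k$. We may therefore put both massive lines on shell. The stress tensor is then conserved, so the result is independent of the gravitational gauge. Moreover $N$ becomes a polynomial in $s=-k^2$. It equals $K$ evaluated on the two-particle matrix elements of the sources, summed over spins, with a factor $\frac12$ for identical particles.

The polynomial is easily found for $s>4M^2$ in the centre-of-mass frame, where the momenta are $\pm{\bf p}$ and $4{\bf p}^2=s-4M^2$. There $T_{0\mu}=0$, and $T_{\mu\nu}T_{\mu\nu}-\frac13\Theta^2$ is the square of the traceless part of $T_{ij}$. Let $N_2$ be the polynomial for this structure and $N_0$ the one for ${\cal O}^2$. For a scalar, $\chi^2\to2$ and $T_{ij}\to2p_ip_j$ up to a pure trace, so
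\begin{equation}
N_2^\chi=\tfrac1{12}(s-4M^2)^2,\qquad N_0^\chi=\tfrac12(2M^2+zs)^2 .
\label{Ns}
\end{equation}
For a fermion, $T_{ij}\to\frac12\bar v(\gamma_ip_j+\gamma_jp_i)u$, and the spin sum of $(\bar v\gamma_iu)(\bar v\gamma_ju)^*$ is $2s\delta_{ij}-8p_ip_j$. This gives $\sum|T_{ij}|^2=4s{\bf p}^2-8{\bf p}^4$ and $\sum|T_{ii}|^2=8M^2{\bf p}^2$, so
\begin{equation}
N_2^\psi=\tfrac1{12}(s-4M^2)(3s+8M^2),\qquad N_0^\psi=M^2(s-4M^2).
\label{Nf}
\end{equation}

With $A=\int_pD_p^{-1}$, the three integrals that we need are
\begin{equation}
\int_p\int_q\frac{\{1,\ s,\ s^2\}}{k^2D_pD_q}=-\frac{A^2}{M^2}\left\{\frac{d-2}{2(d-3)},\ M^2,\ 2M^4\right\}.
\label{ints}
\end{equation}
The first is the standard two-loop vacuum integral with masses $(M,M,0)$~\cite{DT}. The others follow on cancelling $k^2$ and using $\int_pp^2/D_p=-M^2A$. At the leading pole we therefore replace $s\to M^2$ and $s^2\to2M^4$ in $N$, and write the result as $cM^4$. From Eqs.~(\ref{Ns}) and (\ref{Nf}),
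\begin{equation}
\chi:\quad c_2=\tfrac56,\quad c_0(z)=2+2z+z^2;\qquad\quad
\psi:\quad c_2=-\tfrac52,\quad c_0=-3 .
\label{cs}
\end{equation}

Since $A=-M^2e^{\epsilon\ell}[1+O(\epsilon)]/(16\pi^2\epsilon)$, each structure contributes $a(\epsilon)e^{2\epsilon\ell}/\epsilon^2$ to Eq.~(\ref{sunset}), with $a(0)=cM^6/[2(16\pi^2)^2]$. The counterterm for the hidden loop sits in a massless loop and gives zero. The counterterms for the massive self-energy sit in a massive loop and give $b(\epsilon)e^{\epsilon\ell}/\epsilon^2$. The remaining divergence is local and cannot contain $\ell/\epsilon$, so $b(0)=-2a(0)$. The finite $\ell^2$ term is then $[2a(0)+\frac12b(0)]\ell^2=a(0)\ell^2$. The $O(\epsilon)$ parts of $a$ and $b$ affect only lower powers of $\ell$. Summing over hidden fields, we obtain
\begin{equation}
V_2=\sum\frac{M^6\ell^2}{2(16\pi^2)^2}\left[\frac{c_2}{F}+\frac{c_0(0)}{S^2}-\frac{\zeta^2c_0(z)}{6Q}\right]+O(\ell).
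\label{V2}
\end{equation}

There are several checks. The middle term is the result without gravity. By the renormalization group~\cite{FKV2} it must equal $\ell^2\,{\rm Str}(M^4\gamma_M)/64\pi^2$, where $\gamma_M=d\ln M/d\ln\mu$. This holds with the one-loop values $\gamma_M=4y^2/16\pi^2$ for a scalar and $3y^2/16\pi^2$ for a Majorana fermion. Next, for a minimally coupled scalar in Einstein gravity, direct contraction of the off-shell vertices in de Donder gauge gives $FN=p^2q^2+2M^2(p\cdot q-M^2)$. On shell this is $M^4-M^2s$, which agrees with $N_2-N_0/6$ at $z=1$. Finally, $F$ and $Q$ are the combinations that appear in quadratic gravity. The $S^2h^2$ term of $5f_2^4F^2+f_0^4Q^2$ has the structure of the portal beta function of Ref.~\cite{agravity}, where $f_2$ and $f_0$ are the two gravitational couplings.

The Higgs mass parameter is $m^2=2\,\partial V_2/\partial h^2$ at $h=0$, where $F=M_{Pl}^2$ and $Q=\zeta M_{Pl}^2$. Hence
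\begin{equation}
m^2=\frac{\xi_\phi}{(16\pi^2)^2M_{Pl}^4}\sum M^6\left[\frac{\zeta_\phi}{6}\,c_0(z)-c_2\right]\ell^2+O(\ell).
\label{m2}
\end{equation}
This does not vanish in general. An order-two mixed vertex is therefore needed to cancel the $\mu$ dependence, and Eq.~(\ref{cond}) cannot be strengthened.

The terms we have not displayed include $\lambda_X(\mu)$ itself, and single logarithms from vertices such as $y^4\phi^\dagger\phi\chi^2$. Suppose these mixed couplings vanish at a scale $\Lambda\gg M$, or are no larger there than the loops which renormalize them. Setting $\mu=\Lambda$, Eq.~(\ref{m2}) then gives $m^2$ with $\ell=L\equiv\ln(\Lambda^2/M^2)$, up to relative corrections of order $1/L$.

The same calculation determines the leading logarithm of the three-loop graph estimated in Ref.~\cite{dGHT}. At large $k$ the logarithmic part of $\int_p(D_pD_{k-p})^{-1}$ is $-u\sqrt{1+4M^2/k^2}/16\pi^2$, with $u=\ln(k^2/M^2)$. Multiplied by $N$, its $1/k^2$ term is $-2cM^6u/(16\pi^2k^2)$. The double logarithm is thus $L^2=2\int_0^Lu\,du$, built up from graviton momenta $M<k<\Lambda$.

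If $\xi_\phi(\Lambda)=0$, the Higgs blob starts at one loop. The logarithm from the top quark is fixed by the known running~\cite{agravity}, $d\xi_\phi/d\ln\mu^2=\zeta_\phi y_t^2/32\pi^2$, and amounts to $\xi_\phi(k)=y_t^2(u-L)/32\pi^2$. Using $2\int_0^Lu(u-L)\,du=-L^3/3$, and $c_0/6-c_2=4$ for a Dirac fermion, its top-quark contribution is
\begin{equation}
m^2=-\frac23\,\frac{y_t^2}{(16\pi^2)^3}\frac{M^6}{M_{Pl}^4}\left[L^3+O(L^2)\right].
\label{three}
\end{equation}
For $\Lambda=M_{Pl}$ and $M\sim10^{13}$ GeV this is about $10^4$ times the estimate without logarithms.

\section{The weak scale in a minimal model}
\label{model}

We now take the hidden sector to be two real scalars and one Majorana fermion, with a common $y$ and a common $\xi_\chi$, and with no interactions beyond Eq.~(\ref{Lhid}). Similar fields were used to fix $\langle S\rangle$ in quadratic gravity in Ref.~\cite{Kannike}. At order $n=0$ they form a free Wess-Zumino multiplet~\cite{WZ}. Their one-loop potential cancels, so we may take $\lambda_S=O(y^6)$.

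These choices are radiatively stable. Masses of free fields are not renormalized at order zero, so the relative splittings are $O(y^2)$. Each hidden blob is a single line or loop. A graph with four hidden legs thus has $B\ge2$, and by Eq.~(\ref{count}) hidden self-interactions are first needed at order two.

The potential for $S$ begins at order $n=1$. It receives the graph computed in Sec.~\ref{twoloop}, the tree-level $\lambda_S$ term, and one-loop graphs with an order-one bilinear vertex. Only the first of these can contain $\ell^2$. Therefore
\begin{equation}
V(S)=\frac{y^6S^4}{(16\pi^2)^2}\left[a_0+a_1\ell+a_2\ell^2\right]+O(y^8),\qquad\ell=\ln\frac{\Lambda^2}{y^2S^2}.
\label{VS}
\end{equation}
The constant $a_0$ is adjusted through $\lambda_S$. The constant $a_1$ is adjusted through the splitting: a squared scalar mass $M^2(1+\delta)$ shifts it by $-16\pi^2\delta/y^2$. The coefficient $a_2$ is calculable. Summing Eq.~(\ref{cs}) over the multiplet gives
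\begin{equation}
\sum c_2=-\frac56,\qquad\sum c_0(z)=1+4z+2z^2,
\label{sums}
\end{equation}
and Eq.~(\ref{V2}) at $h=0$ yields
\begin{equation}
a_2=\frac{D}{2\xi},\qquad D=-\frac56+\xi-\frac\zeta6\left(1+4z+2z^2\right)=\frac{\zeta-3}{3}-\frac{(\zeta+\zeta_\chi)^2}{3\zeta}.
\label{D}
\end{equation}

The conditions (\ref{vac}) say that the bracket in Eq.~(\ref{VS}) has a double zero:
\begin{equation}
a_0=\frac{a_1^2}{4a_2},\qquad y\langle S\rangle=\Lambda\,e^{a_1/4a_2}.
\label{sol}
\end{equation}
The first relation tunes the cosmological constant. The second is dimensional transmutation, which exchanges $a_1$ for $\langle S\rangle$. The solution is a minimum when $D>0$, that is, when
\begin{equation}
(\zeta+\zeta_\chi)^2<\zeta(\zeta-3).
\label{stab}
\end{equation}
This is an open region of couplings of order one. For $\xi=1$ it is $-2.2\lesssim\xi_\chi\lesssim-0.45$. We shall use $\xi=1$ and $\xi_\chi=-1$ as an example, for which $D=8/7$.

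Gravity is essential even for this step. Without it one would find $a_2=+\frac12$, whereas conformally coupled hidden scalars actually give $a_2=-1/2\xi$. A graviton loop costs $M^2/M_{Pl}^2=y^2/\xi$, which is no smaller than the cost of a Yukawa loop.

Turning to the Higgs doublet, Eqs.~(\ref{m2}) and (\ref{sums}) give
\begin{equation}
m^2=\frac{\xi_\phi}{6}\left[5+\zeta_\phi\left(1+4z+2z^2\right)\right]L^2m_*^2,\qquad m_*\equiv\frac{M^3}{16\pi^2M_{Pl}^2}.
\label{mmodel}
\end{equation}
The electroweak symmetry breaks wherever this is negative, and then $M_H^2=-2m^2$. The back-reaction on Eq.~(\ref{VS}) is only $O(y^{12})$.

The conformal value $\xi_\phi=-1/6$, also adopted in Ref.~\cite{deBoer}, is a fixed point of the one-loop standard model running. For this value only spin-two exchange survives, and $m^2=-\frac5{36}L^2m_*^2$. The sign is the one required, whatever $\xi$ and $\xi_\chi$ may be. We identify $\Lambda$ with $M_{Pl}$, where the effective theory ends, and arrive at Eq.~(\ref{headline}). Equivalently,
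\begin{equation}
\frac{M_H}{M_{Pl}}=\sqrt{\frac5{18}}\;\frac{y^3}{16\pi^2\xi^{3/2}}\,\ln\frac{\xi}{y^2}.
\label{ratio}
\end{equation}
For $M_H=125$ GeV,
\begin{equation}
L\approx23,\qquad m_*\approx10\ {\rm GeV},\qquad M\approx2\times10^{13}\ {\rm GeV},\qquad y\approx9\times10^{-6}\sqrt\xi .
\label{numbers}
\end{equation}
We have neglected terms of relative order $1/L$ and the standard model running of $m^2$. Both enter $M$ only through a sixth root. By Eq.~(\ref{sol}), $\Lambda=M_{Pl}$ corresponds to $\delta\approx2a_2Ly^2/16\pi^2$. This is the size of splitting that running between $\Lambda$ and $M$ produces, so it involves no further cancellation.

The Higgs quartic is a free parameter and plays no part in the condition (\ref{stab}). Hence no new weak-scale bosons are needed, whereas the minimal model of Ref.~\cite{FKMV} required $M_H\gtrsim330$ GeV. The visible sector is the standard model, which is perturbative up to $M_{Pl}$ and has the usual long-lived metastable vacuum~\cite{Buttazzo}.

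Some remarks on the scope of these results are needed. By technical naturalness we mean stability under radiative corrections. We have shown that loops never violate Eq.~(\ref{cond}), but no symmetry has been given that forces a more fundamental theory to satisfy it. Planck-mass states or nonperturbative effects could violate it, and whether they must is disputed~\cite{DS}. Quadratic gravity has the advantage of being renormalizable, and in Ref.~\cite{deBoer} the field content itself excludes a portal. What we gain is that the curvature-squared couplings can be of order one or less, so that there is no ghost within the domain of the theory. The generation of both scales is also perturbative, and the sign of $m^2$ is computed.

\section{Mass and interactions of the PGB}
\label{pgb}

At the double zero of Eq.~(\ref{VS}), $V''=8a_2y^6\langle S\rangle^2/(16\pi^2)^2$. The kinetic term of $\delta S$ is multiplied by $G_{SS}=\zeta$, and mixing with the Higgs boson is suppressed by $\langle h\rangle/\langle S\rangle$. The PGB $\sigma$ therefore has
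\begin{equation}
M_\sigma^2=\frac{4\xi D}{\zeta}\,m_*^2 .
\label{Msigma}
\end{equation}
That the PGB mass arises at two loops in a flat vacuum was shown in Ref.~\cite{FKV2}. Equation~(\ref{Msigma}) includes the gravitational loops, which enter at the same order. It is the complete result at leading order in $y$, since $a_0$ and $a_1$ have dropped out.

The Higgs and PGB masses are both proportional to $m_*$, so the small coupling enters their ratio only through $L$. For $\xi_\phi=-1/6$,
\begin{equation}
\frac{M_\sigma}{M_H}=\frac1L\sqrt{\frac{72\,\xi D}{5\,\zeta}}<\frac1L\sqrt{\frac{24\,\xi}{5}},
\end{equation}
where we used $D<\zeta/3$. Thus $M_\sigma\lesssim12\sqrt\xi$ GeV, and our example gives $M_\sigma\approx8$ GeV.

The classical coupling of $\sigma$ to fermion masses cancels because of scale invariance~\cite{FKMV,FHR}, and the anomalous couplings are of gravitational strength. In the example the force has a range of about $10^{-15}$ cm. In contrast with the light PGB of Ref.~\cite{FKMV}, it gives no signal in tests of the inverse square law. The PGB is long lived, however, and the lightest hidden particles are stable. Their abundances constrain the early history of the Universe, which we have not studied.

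\section{Vacuum energy}
\label{cc}

The cosmological constant is not explained here. The first of Eqs.~(\ref{sol}) is a fine-tuning, which must be readjusted at each order and must absorb the electroweak and QCD contributions. The vacuum energy that it cancels is of order $m_*^2M_{Pl}^2\sim(5\times10^{9}\ {\rm GeV})^4$, up to logarithms. This is much larger than in a model whose hidden masses lie near the weak scale.

In the minimal model the smallness of the Higgs mass does not rest on this tuning. A vacuum energy $V$ produces a curvature $R=4V/M_{Pl}^2$, which shifts $m^2$ by $-\xi_\phi R$. Because the one-loop potential cancels, even the untuned $V$ shifts $m^2$ only at order $m_*^2$, again up to logarithms. For a general hidden sector the shift would be of order $M^4/M_{Pl}^2$, and there Eq.~(\ref{vac}) is needed to remove it.

\section{Conclusion}
\label{conc}

We have included graviton loops in classically scale invariant theories whose Planck mass is generated in a hidden sector. The decoupling limit survives them to all orders in perturbation theory, in the form $\lambda_X=O(y^6)$, and the leading remaining coupling between the sectors is given by Eq.~(\ref{m2}). With one free hidden multiplet and a tuned cosmological constant, a single two-loop graph stabilizes the Planck scale and breaks the electroweak symmetry. The observed hierarchy then follows from a Yukawa coupling of about $10^{-5}$, and the PGB is expected about an order of magnitude below the Higgs boson in mass.

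\begin{thebibliography}{99}

\bibitem{Bardeen} W.~A.~Bardeen, FERMILAB-CONF-95-391-T (1995).

\bibitem{CW} S.~R.~Coleman and E.~J.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).

\bibitem{GW} E.~Gildener and S.~Weinberg, Phys.\ Rev.\ D {\bf 13}, 3333 (1976).

\bibitem{Zee} A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 42}, 417 (1979).

\bibitem{FKMV} R.~Foot, A.~Kobakhidze, K.~L.~McDonald and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 77}, 035006 (2008) [arXiv:0709.2750].

\bibitem{FKV1} R.~Foot, A.~Kobakhidze and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 82}, 035005 (2010) [arXiv:1006.0131].

\bibitem{FKV2} R.~Foot, A.~Kobakhidze and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 84}, 075010 (2011) [arXiv:1012.4848].

\bibitem{Poincare} R.~Foot, A.~Kobakhidze, K.~L.~McDonald and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 89}, 115018 (2014) [arXiv:1310.0223].

\bibitem{agravity} A.~Salvio and A.~Strumia, JHEP {\bf 06}, 080 (2014) [arXiv:1403.4226].

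\bibitem{Kannike} K.~Kannike {\it et al.}, JHEP {\bf 05}, 065 (2015) [arXiv:1502.01334].

\bibitem{deBoer} T.~de Boer, J.~Kubo, M.~Lindner and M.~Reinig, arXiv:2510.12882.

\bibitem{Garces} J.~P.~Garc\'es, J.~Kubo, M.~Lindner and M.~Reinig, arXiv:2608.12456.

\bibitem{Donoghue} J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 50}, 3874 (1994).

\bibitem{SZ} M.~Shaposhnikov and D.~Zenh\"ausern, Phys.\ Lett.\ B {\bf 671}, 162 (2009) [arXiv:0809.3406].

\bibitem{DS} G.~Dvali and M.~Shaposhnikov, arXiv:2612.41363.

\bibitem{dGHT} A.~de Gouv\^ea, D.~Hern\'andez and T.~M.~P.~Tait, Phys.\ Rev.\ D {\bf 89}, 115005 (2014) [arXiv:1402.2658].

\bibitem{FPS} M.~Farina, D.~Pappadopulo and A.~Strumia, JHEP {\bf 08}, 022 (2013) [arXiv:1303.7244].

\bibitem{GM} J.~Gegelia and U.-G.~Mei{\ss}ner, arXiv:1904.03433; arXiv:1909.02733.

\bibitem{Collins} J.~C.~Collins, {\it Renormalization} (Cambridge University Press, 1984).

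\bibitem{GomisW} J.~Gomis and S.~Weinberg, Nucl.\ Phys.\ B {\bf 469}, 473 (1996).

\bibitem{DT} A.~I.~Davydychev and J.~B.~Tausk, Nucl.\ Phys.\ B {\bf 397}, 123 (1993).

\bibitem{WZ} J.~Wess and B.~Zumino, Phys.\ Lett.\ B {\bf 49}, 52 (1974).

\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013) [arXiv:1307.3536].

\bibitem{FHR} P.~G.~Ferreira, C.~T.~Hill and G.~G.~Ross, Phys.\ Rev.\ D {\bf 95}, 064038 (2017) [arXiv:1612.03157].

\end{thebibliography}
\end{document}
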